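# Level spacing of vortex core states of the Bogoliubov–de Gennes operator in the quasiclassical limit

Claude

*Autonomous unpublished manuscript*

**2020 MSC:** 35P20, 34L40, 81Q20, 82D55

**Abstract.** A vortex in a two-dimensional superconductor creates eigenvalues in the spectral gap of the Bogoliubov–de Gennes operator. We prove that, as the Fermi momentum $k$ tends to infinity, the eigenvalues near any regular energy form finitely many asymptotically arithmetic progressions. Their steps are of order $1/k$ and are determined by the periods of a Hamiltonian flow on the space of straight lines. The coefficients need only be $C^1$, and no symmetry is assumed. This establishes the 1964 formula of Caroli, de Gennes and Matricon and the spacing rule of Kopnin and Volovik. We also obtain a sharp upper bound for the lowest excitation energy of a vortex of arbitrary shape.

## 1 Introduction.

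The excitations of a superconductor are described by the Bogoliubov–de Gennes operator, which has a spectral gap around $0$ when the order parameter is constant. Caroli, de Gennes and Matricon [4] predicted that a rotationally symmetric vortex fills this gap with closely spaced eigenvalues, the lowest of which are the half-integer multiples of an explicit number. These levels govern the low-temperature behaviour of vortices, and they have been resolved experimentally [5].

The derivation in [4] matches approximate solutions of the radial equations; see also [2], [9]. Later work starts from Andreev's approximation [1], which replaces the operator by one-dimensional Dirac systems along straight lines. Volovik [18] related the number of their eigenvalue branches crossing $0$ to the winding number of the vortex. Stone [17] and Kopnin and Volovik [12], [13] treated the direction and the impact parameter of a line as conjugate variables. Quantising this motion, Kopnin and Volovik predicted the level spacing for vortices without rotational symmetry. The same rule is used for configurations of several vortices [15], [16].

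These arguments are formal. The terms neglected in Andreev's approximation are of the same order as the level spacing, and the discreteness of the spectrum is reintroduced afterwards by a Bohr–Sommerfeld postulate. On the mathematical side, there is a microlocal analysis of one-dimensional junctions [3], [11], the derivation of Ginzburg–Landau theory [10], and an existence theory for vortex lattices [6]. We are not aware of a proof of the predicted spectrum of a vortex, even in the symmetric case.

Here we prove the spacing rule for general vortices. Measure energies in units of the bulk gap and lengths in units of the coherence length. With $D=-i\nabla$, the operator is

$$
H=\begin{pmatrix}\dfrac{(D+A)^2-k^2}{2k}&\Delta\\ \overline\Delta&-\dfrac{(D-A)^2-k^2}{2k}\end{pmatrix}
$$

in $L^2(\mathbb R^2;\mathbb C^2)$, with the Sobolev space of order 2 as its domain. The large parameter $k$ is twice the ratio of the Fermi energy to the gap. The order parameter $\Delta\in C^1(\mathbb R^2;\mathbb C)$ and the magnetic potential $A\in C^1(\mathbb R^2;\mathbb R^2)$ are given, independent of $k$, and satisfy

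$$
|\Delta(x)|\to1,\qquad A(x)\to0,\qquad |\nabla\Delta(x)|+|\nabla A(x)|=O(|x|^{-1})\qquad(|x|\to\infty). \tag{H}
$$

The winding number of $\Delta$ along large circles is denoted by $\nu$.

Set $n=(\cos\varphi,\sin\varphi)$ and $n^\perp=(-\sin\varphi,\cos\varphi)$. The oriented lines $x=sn+bn^\perp$ $(s\in\mathbb R)$ form the cylinder $\mathcal L=S^1\times\mathbb R$ with coordinates $(\varphi,b)$. Each line carries the *Andreev system*

$$
T(\varphi,b)=-i\sigma_3\frac{d}{ds}+q(\varphi,b,s),\qquad 
q=n\cdot A(x)+\begin{pmatrix}0&\Delta(x)\\ \overline{\Delta(x)}&0\end{pmatrix},
$$

in $L^2(\mathbb R;\mathbb C^2)$, where $\sigma_1,\sigma_2,\sigma_3$ are the Pauli matrices. Its spectrum in $(-1,1)$ consists of simple eigenvalues, which are locally $C^1$ functions $\varepsilon(\varphi,b)$ (see Section 2).

We call $E_0\in(-1,1)$ *regular* if $\nabla\varepsilon\ne0$ wherever $\varepsilon=E_0$. The lines for which $E_0$ is an eigenvalue then form finitely many closed curves $C_1,\dots,C_M\subset\mathcal L$, the *orbits* of energy $E_0$. Their frequencies under the Hamiltonian flow of $\varepsilon$ are

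$$
\omega_j=2\pi\Big(\int_{C_j}\frac{dl}{|\nabla\varepsilon|}\Big)^{-1},
$$

where $dl$ is arc length. Each orbit produces its own ladder of eigenvalues.

**Theorem 1.** *Assume* (H), *let $E_0$ be regular, and let $\beta>0$. Then there is an interval $I=[E_0-r,E_0+r]$, $r>0$, such that for all sufficiently large $k$ the spectrum of $H$ in $I$ is discrete, and the eigenvalues in $I$, counted with multiplicity, can be divided into $M$ classes with the following property. Every closed subinterval of $I$ of length $(\omega_j+\beta)/k$ contains at least one eigenvalue of class $j$, and every closed subinterval of length $(\omega_j-\beta)/k$ contains at most one.*

For a single orbit of energy $0$ we also obtain the positions of the eigenvalues.

**Corollary 1.** *Assume* (H), *and suppose that $0$ is regular and has exactly one orbit, of frequency $\omega$. Then for large $k$, $0$ is not an eigenvalue of $H$, and the positive eigenvalues $E_1\le E_2\le\dots$ satisfy*

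$$
E_l=\Big(l-\frac12\Big)\frac{\omega}{k}\,(1+o(1))\qquad(k\to\infty,\ l/k\to0).
$$

*The condition at energy $0$ holds whenever $\Delta=p(x)(x_1+ix_2)$ and $A=a(x)(x_2,-x_1)$ with continuous functions $p>0$ and $0\le 2|x|^2a\le1$. In this case*

$$
\frac1\omega=\frac1{2\pi}\int_0^{2\pi}\frac{\int_{\mathbb R}e^{-2K}\,ds}{\int_{\mathbb R}(p+a)(sn)\,e^{-2K}\,ds}\,d\varphi,\qquad K=\int_0^s p(tn)\,t\,dt. \tag{1}
$$

The second theorem needs no regularity of the energy.

**Theorem 2.** *Assume* (H), *and let $\kappa$ be the sum of the Lipschitz constants of $\Delta$ and $A$. Let $0<e<1$ and $\ell>\kappa$. For all sufficiently large $k$, every subinterval of $[-e,e]$ of length $\ell/k$ contains at least $|\nu|$ eigenvalues of $H$, counted with multiplicity. In particular, if $\nu\neq0$,*

$$
\limsup_{k\to\infty}\ k\,\operatorname{dist}(0,\sigma(H))\le\kappa/2 .
$$

*Remarks.*

1. For $\Delta=f(|x|)\,e^{i\arg x}$ and $A=0$, formula (1) is that of [4]:
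$$
\omega=\int_0^\infty\frac{f(s)}{s}\,e^{-2K}ds\Big/\int_0^\infty e^{-2K}ds,\qquad K=\int_0^sf .
$$
For non-radial $p$, the harmonic mean in (1) is the one predicted in [13], eq. (12).

2. The constant in Theorem 2 is sharp. For $f(s)=\tanh(s/R)$ we have $\kappa=1/R$ and $e^{-2K}=\cosh(s/R)^{-2R}$, so $\omega/\kappa\to1$ as $R\to\infty$.

3. Theorem 1 includes multiply quantised vortices, clusters of vortices, and orbits which do not wind around the cylinder. Outside the situation of Corollary 1, we do not determine the offsets of the ladders.

## 2 Prüfer angle and spectral flow of the Andreev systems.

Let $\Gamma(s)=\int_0^s n\cdot A$, the integral being taken along the line. The substitution $u=e^{-i\sigma_3\Gamma}v$ removes $A$ from $T(\varphi,b)$ and replaces $\Delta$ by $\Delta_\Gamma=e^{2i\Gamma}\Delta$. The square of the resulting operator is $-d^2/ds^2+Q(s)$, with a Hermitian matrix

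$$
Q\ge w(x):=|\Delta|^2-|\nabla\Delta|-2|A||\Delta|,\qquad w(x)\to1\quad(|x|\to\infty). \tag{2}
$$

Thus the spectrum of $T(\varphi,b)$ in $(-1,1)$ is discrete, and for each $e<1$ there is no spectrum in $[-e,e]$ when $|b|$ is large. The eigenvalues are simple, since the Wronskian of two eigenfunctions is both constant and integrable.

By (H), the derivatives $\partial_\varphi q$ and $\partial_bq$, taken at fixed $s$, are bounded and continuous. So $q$ is Lipschitz in $(\varphi,b)$ in the supremum norm, and normalised eigenfunctions $u$ can locally be chosen continuous in $L^2$. For two nearby lines we have $(\tilde\varepsilon-\varepsilon)\langle \tilde u,u\rangle=\langle \tilde u,(\tilde q-q)u\rangle$. It follows that $\varepsilon$ is $C^1$, with

$$
\partial_\varphi\varepsilon=\langle u,\partial_\varphi q\,u\rangle,\qquad \partial_b\varepsilon=\langle u,\partial_bq\,u\rangle. \tag{3}
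$$

For $f\in C_c(-1,1)$, the operators $f(T(\varphi,b))$ form a norm-continuous, compactly supported family of bounded rank.

The next statement is Volovik's count of branches [18], under the hypothesis (H) alone.

**Theorem 3.** *For every $\varphi$ and every $f\in C_c(-1,1)$,*

$$
\int_{\mathbb R}\operatorname{tr}\big(f(T(\varphi,b))\,\partial_bq\big)\,db=\nu\int f .
$$

*Proof.* Fix $\varphi$. As $E\in(-1,1)$ is outside the essential spectrum, the equation $Tu=Eu$ has non-trivial solutions $u_\pm$ which are square integrable at $\pm\infty$, unique up to a factor (cf. [20]). Their directions depend continuously on $(s,b,E)$, because the resolvents of the half-line operators are continuous under bounded perturbations.

For these solutions $|u_1|^2-|u_2|^2$ is constant, hence zero. We can therefore define continuous real Prüfer angles $\vartheta_\pm(s,b,E)$ by $e^{i\vartheta}=iu_1/u_2$. They satisfy

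$$
\vartheta'=2(E-n\cdot A)+2\operatorname{Im}(\Delta e^{-i\vartheta}),\qquad(\log|u|)'=\operatorname{Re}(\Delta e^{-i\vartheta}). \tag{4}
$$

Put $\theta(b,E)=(\vartheta_--\vartheta_+)(0,b,E)$. Then $E$ is an eigenvalue if and only if $\theta\in2\pi\mathbb Z$. With $|u_\pm(0)|=1$, Green's identity gives

$$
\partial_E\theta=2\int_{-\infty}^0|u_-|^2+2\int_0^\infty|u_+|^2>0 .
$$

Let $\operatorname{supp}f\subset[-e,e]$ with $e<1$. Take $R$ so large that $w(x)>0$ for $|x|\ge R$ and that there are no eigenvalues in $[-e,e]$ for $|b|\ge R$.

At $E=0$, (2) shows that $|u_\pm|^2$ is strictly convex where $|x|\ge R$. Hence $|u_-|'>0$ on the left half of the boundary of the square $|s|,|b|\le R$, and $|u_+|'<0$ on the right half. Let $\alpha_-$ and $\alpha_+$ be continuous branches of $\arg\Delta$ on these two halves which agree at $(s,b)=(0,-R)$. Then $\alpha_+-\alpha_-=2\pi\nu$ at $(0,R)$. By (4), after adding constant multiples of $2\pi$ to $\vartheta_\pm$, we have

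$$
|\vartheta_--\alpha_-|<\pi/2,\qquad|\vartheta_+-\alpha_+-\pi|<\pi/2
$$

on the respective halves. Therefore

$$
-2\pi<\theta(-R,0)<0,\qquad-2\pi(\nu+1)<\theta(R,0)<-2\pi\nu .
$$

Define $\varepsilon_j(b)$ by $\theta(b,\varepsilon_j)=2\pi j$. If $\theta(b,\cdot)$ stays below $2\pi j$, set $\varepsilon_j=1$; if it stays above, set $\varepsilon_j=-1$. These functions are continuous, and only finitely many of them meet $[-e,e]$. We have shown that $\varepsilon_j(-R)>0$ exactly for $j\ge0$, and $\varepsilon_j(R)>0$ exactly for $j\ge-\nu$. If $F'=f$, then by (3) the integral in question equals

$$
\sum_j\big(F(\varepsilon_j(R))-F(\varepsilon_j(-R))\big)=\nu\int f.\qquad\square
$$

## 3 Decomposition into beams.

In what follows, $o(1)$ for operators refers to the operator norm as $k\to\infty$, and $\|\cdot\|_2$ is the Hilbert–Schmidt norm. Write

$$
H=\sigma_3h+V,\qquad h=\frac{D^2-k^2}{2k},\qquad V=\begin{pmatrix}0&\Delta\\ \overline\Delta&0\end{pmatrix}+\frac Dk\cdot A+\frac{V_0}{k}, \tag{5}
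$$

where $V_0=\frac i2\operatorname{div}A+\frac12|A|^2\sigma_3$ is bounded and uniformly continuous. The direct integral of the Andreev systems is the operator $T=\sigma_3\,n\cdot D+q$ in $L^2(S^1\times\mathbb R^2;\mathbb C^2)$. It does not depend on $k$.

We compare $H$ with $T$ by means of a wave packet transform (cf. [7]) adapted to the Fermi circle. Fix a real $g\in C_c^\infty(-1,1)$ with $\int g^2=1$, and $\zeta\in C_c^\infty(-2,2)$ with $0\le\zeta\le1$ and $\zeta=1$ on $[-1,1]$. With $\rho=k^{1/4}$, define

$$
m_\varphi(\xi)=\sqrt{k/\rho}\;g\big(k(\arg\xi-\varphi)/\rho\big)\,\zeta(h(\xi)/\rho),\qquad(Wu)(\varphi,x)=e^{-ikn\cdot x}\,(m_\varphi(D)u)(x),
$$

the difference of angles being taken in $(-\pi,\pi]$. Then $W^*W=\zeta(h/\rho)^2$, and $|\xi-kn|\le5\rho$ on the support of $m_\varphi$. As a function of $\xi$ with values in $L^2(S^1)$, $m$ has Lipschitz constant $O(1/\rho)$. Since $h(\xi)-(n\cdot\xi-k)=|\xi-kn|^2/2k$, we have

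$$
Wh=(n\cdot D)W+o(1),\qquad W\mu(D/k)=\mu(n)W+o(1) \tag{6}
$$

for every function $\mu$ which is continuous near the unit circle.

We shall also use the cut-offs

$$
\Lambda=\zeta(|x|/R)\,\zeta(h/R),\qquad\tilde\Lambda=\zeta(|x|/R)\,\zeta(n\cdot D/R).
$$

**Lemma 1.**

a) *$Wa=aW+o(1)$ for every bounded, uniformly continuous matrix function $a(x)$.*

b) *For fixed $R$, we have $\|\Lambda\|_2^2=O(k)$, $W\Lambda-\tilde\Lambda W=o(1)$, and $\|W\Lambda-\tilde\Lambda W\|_2^2=o(k)$.*

c) *If $S$ is the direct integral of uniformly bounded operators $S(\varphi,b)$ with $\int_{\mathcal L}\|S(\varphi,b)\|_2^2<\infty$, then*

$$
\lim_{k\to\infty}\frac1k\|SW\|_2^2=\frac1{2\pi}\int_{\mathcal L}\|S(\varphi,b)\|_2^2\,d\varphi\,db .
$$

*Proof.* a) By uniform approximation we may assume that the Fourier transform of $a$ is supported in a disc of radius $t$ about $0$. Divide the frequency plane into squares of side $2t$. Replacing $m$ by its value at the centre of each square causes an error $O(t/\rho)$. The commutator of $a$ with the new multiplier has non-zero blocks only between neighbouring squares, and each block is $O(t/\rho)$.

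b) The annulus $|h|\le2R+1$ has area $O(k)$, which gives the first assertion. The second follows from a) and the identity preceding (6). For the third, put $\eta=\zeta(|\cdot|/R)$ and remove the factor $e^{-ikn\cdot x}$. In Fourier variables the difference then has a kernel proportional to

$$
\hat\eta(\xi-\xi')\Big[m_\varphi(\xi)\,\zeta\big(h(\xi')/R\big)-m_\varphi(\xi')\,\zeta\big((n\cdot\xi'-k)/R\big)\Big].
$$

The bracket vanishes unless $\xi'$ is in the above annulus, and its norm in $L^2(S^1)$ is $O(|\xi-\xi'|/\rho+\rho^2/k)$.

c) Taking the Fourier transform in $b$, we find

$$
\|SW\|_2^2=\frac1{2\pi}\int_{\mathcal L}\|S(\varphi,b)\,y_k(-i\partial_s)\|_2^2\,d\varphi\,db,\qquad y_k(t)^2=\int_{\mathbb R}m_\varphi\big((k+t)n+t'n^\perp\big)^2dt' .
$$

The functions $y_k^2/k$ are uniformly bounded and tend pointwise to $\int g^2=1$, so dominated convergence applies. $\square$

A family $G=G_k$ of self-adjoint operators with the same domain as $H$ will be called *admissible* if

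$$
\|hu\|\le C(\|Gu\|+\|u\|),\qquad WG=TW+o(1),
$$

with $C$ independent of large $k$. The family $H$ is admissible, by (5), (6), Lemma 1 a) and the inequality $\|Du\|/k\le\|u\|+\|hu\|/k$. When a family also depends on $t\in[0,1]$, the statements below hold uniformly in $t$, as one sees by applying them along arbitrary sequences $t_k$.

**Lemma 2.** *Let $G$ be admissible, $0<e<1$, and $\Pi$ the spectral projection of $G$ for $[-e,e]$.*

a) *$Wf(G)=f(T)W+o(1)$ for all $f\in C_c(\mathbb R)$, and $W^*W\Pi=\Pi+o(1)$.*

b) *$\operatorname{rank}\Pi=O(k)$, and $\lim_{R\to\infty}\limsup_{k\to\infty}\|1_{\{|x|>R\}}\Pi\|=0$.*

c) *For $f\in C_c(-1,1)$ and every bounded measurable matrix function $a(\varphi,x)$,*

$$
\lim_{k\to\infty}\frac1k\operatorname{tr}\big(f(G)\,W^*aW\big)=\frac1{2\pi}\int_{\mathcal L}\operatorname{tr}\big(f(T(\varphi,b))\,a\big)\,d\varphi\,db .
$$

*Proof.* a) The first relation holds for $f(E)=(E\pm i)^{-1}$ by the resolvent identity, and it extends by the Stone–Weierstrass theorem. The second follows from $\|h\Pi\|=O(1)$.

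b) As $R\to\infty$, the fibres of $\tilde\Lambda$ and $\tilde\Lambda^*$ tend strongly to $1$, uniformly for bounded $b$. By the compactness noted in Section 2, for each $f\in C_c(-1,1)$,

$$
\delta_R:=\sup_{\mathcal L}\big(\|(1-\tilde\Lambda)f(T(\varphi,b))\|_2+\|f(T(\varphi,b))(1-\tilde\Lambda)\|_2\big)\to0 .
$$

Take $f=1$ on $[-e,e]$. For unit vectors $u\in\operatorname{ran}\Pi$, part a) and Lemma 1 b) give

$$
\|\Lambda u\|\ge\|W\Lambda u\|=\|\tilde\Lambda f(T)Wu\|+o(1)\ge1-\delta_R-o(1).
$$

For a suitable fixed $R$ and large $k$, this implies $\operatorname{rank}\Pi\le4\|\Lambda\|_2^2=O(k)$. Since $\|(1-\zeta(h/R))\Pi\|\le C/R$, it also implies the localisation in $x$.

c) Let $f\in C_c(-1,1)$ and $Z=f(T)W-Wf(G)$. Then

$$
Z=Z\Lambda+f(T)(1-\tilde\Lambda)W+f(T)(\tilde\Lambda W-W\Lambda)-Wf(G)(1-\Lambda).
$$

The first and third terms have Hilbert–Schmidt norm $o(\sqrt k)$, by a) and Lemma 1 b). The second and fourth have Hilbert–Schmidt norm at most $\delta\sqrt k$ for large $k$, where $\delta\to0$ as $R\to\infty$; this follows from Lemma 1 c) and from b), respectively. Hence $\|Z\|_2=o(\sqrt k)$.

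To prove the formula we may assume $f\ge0$. Apply the last estimate to $\sqrt f$, and use the polarised form of Lemma 1 c). $\square$

Taking $a=1$, we obtain the Weyl formula

$$
\lim_{k\to\infty}\frac1k\operatorname{tr}f(G)=\frac1{2\pi}\int_{\mathcal L}\operatorname{tr}f(T(\varphi,b))\,d\varphi\,db\qquad(f\in C_c(-1,1)). \tag{7}
$$

Next we remove the coupling far from the Fermi circle. Let $\chi=\chi_0(D/k)$, where $\chi_0\in C_c^\infty(\mathbb R^2\setminus\{0\})$ is real, radial, and equal to $1$ near the unit circle. Put

$$
\tilde H=\sigma_3h+\chi V\chi .
$$

Since $W\chi=W$ for large $k$, the operators $(1-t)H+t\tilde H$, $0\le t\le1$, are admissible.

If $\mu\in C_c^\infty(\mathbb R^2)$, the kernel of $\mu(D/k)$ is $k^2\check\mu(k(x-y))$. Taylor's formula and Schur's test therefore give

$$
k[a,\mu(D/k)]=i(\nabla\mu)(D/k)\cdot\nabla a+o(1) \tag{8}
$$

whenever $a$ and $\nabla a$ are bounded and uniformly continuous. If only $a$ has these properties, then $[a,\mu(D/k)]=o(1)$.

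**Lemma 3.** *Along the path $(1-t)H+t\tilde H$, the eigenvalues in any compact subinterval of $(-1,1)$ move by $O(k^{-2})$.*

*Proof.* By the Feynman–Hellmann formula, it suffices to show that $\langle u,(V-\chi V\chi)u\rangle=O(k^{-2})$ when $\|u\|+\|hu\|=O(1)$. With $v=(1-\chi)u$, this expression equals $\langle v,Vu\rangle+\langle V\chi u,v\rangle$.

On the support of $1-\chi$ we have $1+|\xi|/k\le C|h(\xi)|/k$, so $\|v\|=O(1/k)$. Let $\chi'$ be a second cut-off of the same kind, supported where $\chi=1$. The same inequality shows that $V(1-\chi')u$ and $V(1-\chi')\chi u$ are $O(1/k)$.

It remains to estimate $\langle v,V\chi'u\rangle$. Up to $O(1/k)$, the operator $V\chi'$ is a sum of terms $a\,\mu(D/k)$ with $a$ as in (8) and $\mu(D/k)^*v=0$. Each term contributes $\langle v,[a,\mu(D/k)]u\rangle=O(k^{-2})$. $\square$

It is thus sufficient to prove Theorems 1 and 2 for $\tilde H$.

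We say that a uniformly bounded family $S=S_k$ has the *symbol* $a$, a bounded matrix function of $(\varphi,x)$, if $(WS-aW)\eta=o(1)$ for all $\eta\in C_c(\mathbb R^2)$. It is enough to test radial $\eta$. For every $\Pi$ as in Lemma 2 we then have

$$
WS\Pi=aW\Pi+o(1),\qquad\Pi S\Pi=\Pi W^*aW\Pi+o(1). \tag{9}
$$

Let $U=e^{i\arg D}$, and let $\mathcal R_\alpha=e^{-i\alpha(x_1D_2-x_2D_1)}$ be the rotation by the angle $\alpha$. Both are unitary and commute with $h$ and $\chi$. To a trigonometric polynomial on $\mathcal L$ we assign an operator by the rule

$$
F=\sum c_{l,\tau}\,e^{i(l\varphi+\tau b)}\quad(l\in\mathbb Z,\ \tau\in\mathbb R),\qquad X_F=\sum c_{l,\tau}\,U^l\,\mathcal R_{\tau/k}.
$$

**Lemma 4.** *$X_F$ has the symbol $F$, and $k[\tilde H,X_F]$ has the symbol $i(\partial_bq\,\partial_\varphi F-\partial_\varphi q\,\partial_bF)$.*

*Proof.* In the commutator $[\tilde H,U^l]=\chi[V,U^l]\chi$ we may replace $U^l$ by $\mu(D/k)$, where $\mu\in C_c^\infty$ equals $e^{il\arg\xi}$ on the support of $\chi_0$. Then $\nabla\mu(n)=il\,e^{il\varphi}n^\perp$. By (5), (6), (8) and Lemma 1 a), the family $k[\tilde H,U^l]$ is uniformly bounded, and

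$$
WU^l=e^{il\varphi}W+o(1),\qquad W\,k[\tilde H,U^l]=-l\,e^{il\varphi}\,\partial_bq\,W+o(1). \tag{10}
$$

Now let $\eta\in C_c(\mathbb R^2)$ be radial, so that it commutes with $\mathcal R=\mathcal R_{\tau/k}$. We have $\mathcal R=e^{i\tau B}$ with $B=(D_1x_2-D_2x_1)/k$. Moreover $b=n_1x_2-n_2x_1$ and $\|Wx_j-x_jW\|=O(1/\rho)$. So (6) gives $(WB-bW)\eta=o(1)$, and Duhamel's formula yields

$$
(W\mathcal R-e^{i\tau b}W)\eta=i\int_0^\tau e^{i(\tau-t)b}\,(WB-bW)\eta\,e^{itB}\,dt=o(1). \tag{11}
$$

Finally, $k[\tilde H,\mathcal R]=k\chi(V-V')\chi\mathcal R$, where $V'=\mathcal RV\mathcal R^{-1}$ has the form (5) with the rotated fields $\Delta'$, $A'$, $V_0'$. The Andreev potential of these fields is $q(\varphi-\tau/k,b,s)$. By (H), the functions $k(\Delta-\Delta')$, $k(A-A')$ and $V_0-V_0'$ are uniformly bounded and converge locally uniformly, the last one to $0$. Since $[\chi,\eta]=o(1)$, we conclude from (6), Lemma 1 a) and (11) that

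$$
W\,k[\tilde H,\mathcal R]\,\eta=\tau\,\partial_\varphi q\,e^{i\tau b}\,W\eta+o(1).
$$

The lemma follows from this, (10), (11) and the identity $[\tilde H,U^l\mathcal R]=[\tilde H,U^l]\mathcal R+U^l[\tilde H,\mathcal R]$. $\square$

## 4 Proof of Theorem 1.

We need the following inequality of Davis and Kahan [8].

**Lemma 5.** *Let $G_1$, $G_2$ be self-adjoint and $X$ bounded. If the spectrum of $G_2$ lies in a compact interval at distance at least $\gamma>0$ from the spectrum of $G_1$, then $\|X\|\le\|G_1X-XG_2\|/\gamma$.*

To see this, shift the interval to $[-t,t]$. Then $X=G_1^{-1}\big((G_1X-XG_2)+XG_2\big)$ and $\|G_1^{-1}\|\le1/(t+\gamma)$.

The approximation in Lemma 2 is far too coarse to locate individual eigenvalues. Lemma 4, however, describes commutators up to $o(1/k)$, which is less than the level spacing. We first use a function which is constant on each orbit to split $\tilde H$ into $M$ blocks. The angle variable of an orbit then gives an operator which shifts the spectrum of its block by $\omega_j/k$. The Weyl formula shows that there is exactly one eigenvalue per period.

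If $M=0$, Lemma 2 a) shows that there is no spectrum near $E_0$ for large $k$. So let $M\ge1$, and let $\delta>0$ be small. In this section, $O(\delta)$ denotes a quantity whose norm has upper limit at most $C\delta$ as $k\to\infty$, with $C$ independent of $\delta$ and of the choices made below.

*Choice of symbols.* Let $\mathcal N(t)\subset\mathcal L$ be the set of lines which have an eigenvalue $\varepsilon$ with $|\varepsilon-E_0|\le t$. For small $t$ this eigenvalue is unique, and $\mathcal N(t)$ has area $O(t)$ and shrinks to $\bigcup C_j$ as $t\to0$. Partition $\mathcal L$ into Borel sets $\Omega_j$ with $C_j$ in the interior of $\Omega_j$, and put $\iota=\sum_j j\,1_{\Omega_j}$.

The vector field

$$
Z=\partial_b\varepsilon\,\partial_\varphi-\partial_\varphi\varepsilon\,\partial_b
$$

is tangent to $C_j$. If $t_j$ is its time parameter on $C_j$, then $e^{-i\omega_jt_j}$ is a well-defined $C^1$ function on $C_j$. Every $C^1$ function on $\bigcup C_j$ extends to a compactly supported $C^1$ function on $\mathcal L$, and so can be approximated locally in $C^1$ by trigonometric polynomials. We apply this to $\iota$ and to the functions $1_{C_j}e^{-i\omega_jt_j}$.

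We obtain a real trigonometric polynomial $F_0$, trigonometric polynomials $F_1,\dots,F_M$, and then $r>0$, such that on $\mathcal N(6r)$

$$
|F_0-\iota|\le\delta,\quad|ZF_0|\le\delta,\quad\big||F_j|-1_{\Omega_j}\big|\le\delta,\quad|iZF_j-\omega_jF_j|\le\delta\qquad(1\le j\le M).
$$

By the coarea formula, we may also take $r$ so small that

$$
\Big|\frac1{2\pi}\int_{\Omega_j}\operatorname{tr}f(T(\varphi,b))\,d\varphi\,db-\frac1{\omega_j}\int f\Big|\le\delta\int f \tag{12}
$$

for all continuous $f\ge0$ supported in $|E-E_0|\le6r$.

Write $X_j=X_{F_j}$. Let $\Pi_0$ be the spectral projection of $\tilde H$ for $|E-E_0|\le5r$, and $P$ that of $T$ for $|E-E_0|\le6r$. Lemma 2 a) gives $W\Pi_0=PW\Pi_0+o(1)$. The fibres of $P$ have rank at most one, so by (3)

$$
P(\partial_bq\,\partial_\varphi F-\partial_\varphi q\,\partial_bF)P=(ZF)\,P .
$$

Hence Lemma 4 and (9) imply that $\|\Pi_0X_j\Pi_0\|\le M+1$ for large $k$, and

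$$
\Pi_0\,k[\tilde H,X_0]\,\Pi_0=O(\delta),\qquad\Pi_0\big(k[\tilde H,X_j]-\omega_jX_j\big)\Pi_0=O(\delta)\quad(1\le j\le M). \tag{13}
$$

*Separation of the orbits.* By (7), $\operatorname{rank}\Pi_0\le Crk$ for large $k$. So on each side of $E_0$, at a distance between $3r$ and $4r$, there is an interval of length $c/k$ free of spectrum, with $c>0$ independent of $\delta$ and $r$. Let $\Pi$ be the spectral projection of $\tilde H$ for the interval between these two gaps.

Lemma 5 and (13) give $(\Pi_0-\Pi)X_0\Pi=O(\delta)$. Since $[\tilde H,X_0]=o(1)$, Lemma 5 also gives $(1-\Pi_0)X_0\Pi=o(1)$.

Let $S$ be the Hermitian part of $\Pi X_0\Pi$, acting in $\operatorname{ran}\Pi$. As $F_0$ is real, (9) shows that $S=\Pi X_0\Pi+o(1)$. Consequently

$$
WS=\iota\,W\Pi+O(\delta).
$$

Since $W$ is asymptotically isometric on $\operatorname{ran}\Pi$, every eigenvalue of $S$ lies within $O(\delta)$ of $\{1,\dots,M\}$. Let $Q_j$ be the spectral projection of $S$ for $(j-\frac12,j+\frac12)$. It differs by $O(\delta)$ from the corresponding Lagrange interpolation polynomial in $S$, and therefore

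$$
WQ_j=1_{\Omega_j}W\Pi+O(\delta). \tag{14}
$$

By (13), $k[\tilde H,S]=O(\delta)$. The Riesz integral for $Q_j$ then gives $k[\tilde H,Q_j]=O(\delta)$. Let $H_j$ be the operator $Q_j\tilde HQ_j$ in $\operatorname{ran}Q_j$. On $\operatorname{ran}\Pi$ we have

$$
k\Big(\tilde H-\bigoplus_{j}H_j\Big)=\sum_j k[\tilde H,Q_j]\,Q_j=O(\delta). \tag{15}
$$

By the min-max principle, the ordered eigenvalues of these two operators differ by $O(\delta)/k$. We assign an eigenvalue of $\tilde H$ to class $j$ if its partner belongs to $H_j$.

Let $f\ge0$ be continuous and supported in $|E-E_0|<3r$. By (15) and the bound on the rank, $\operatorname{tr}f(H_j)=\operatorname{tr}(Q_jf(\tilde H))+o(k)$. Combining (14), Lemma 2 c) and (12), we find

$$
\frac1k\operatorname{tr}f(H_j)=\Big(\frac1{\omega_j}+O(\delta)\Big)\int f. \tag{16}
$$

*The shift.* Fix $j\in\{1,\dots,M\}$, and let $X=Q_j\Pi X_jQ_j$, acting in $\operatorname{ran}Q_j$. By (13) and (15),

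$$
k[H_j,X]-\omega_jX=O(\delta). \tag{17}
$$

Let $u$ be a unit vector in the spectral subspace of $H_j$ for $|E-E_0|\le2r$. On this subspace $\tilde HX_j-X_jH_j=o(1)$, so Lemma 5 gives $(1-\Pi)X_ju=o(1)$, uniformly in $u$. By (9) and (14),

$$
WXu=1_{\Omega_j}F_j\,Wu+O(\delta),\qquad Wu=1_{\Omega_j}Wu+O(\delta).
$$

Since also $Wu=PWu+o(1)$, it follows that $\|Xu\|=1+O(\delta)$. In particular $\|Xu\|>\frac12$ for small $\delta$ and large $k$.

Put $d_\pm=(\omega_j\pm C_1\delta)/k$, where $C_1$ is a sufficiently large constant, and let $E_0-2r\le\lambda\le\mu\le E_0+2r$. Suppose that $u$ belongs to the spectral subspace of $H_j$ for $[\lambda,\mu]$. By (17) and Lemma 5, the spectral component of $Xu$ outside $[\lambda+d_-,\mu+d_+]$ has norm at most $\frac12$. The component inside is therefore non-zero. Writing $N_j$ for the number of eigenvalues of $H_j$ in an interval, we conclude that

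$$
N_j[\lambda,\mu]\le N_j[\lambda+d_-,\mu+d_+].
$$

Taking complements in $[\lambda,\mu+d_+]$, we arrive at

$$
N_j[\lambda,\lambda+d_-)\le N_j(\mu,\mu+d_+]\qquad(E_0-2r\le\lambda\le\mu\le E_0+2r). \tag{18}
$$

By (16), $H_j$ has an eigenvalue $\lambda\in[E_0-2r,E_0-\frac32r]$. Hence (18) gives

$$
N_j(\mu,\mu+d_+]\ge1\qquad(|\mu-E_0|\le\tfrac32r).
$$

There is also a point $\mu\in[E_0+\frac32r,E_0+2r]$ with $N_j(\mu,\mu+d_+]\le1$. Otherwise the eigenvalues would have density at least $2k/(\omega_j+C_1\delta)$ in this interval, which contradicts (16) for small $\delta$. Hence (18) gives

$$
N_j[\lambda,\lambda+d_-)\le1\qquad(|\lambda-E_0|\le\tfrac32r).
$$

In view of (15) and Lemma 3, Theorem 1 follows on choosing $\delta$ sufficiently small in terms of $\beta$. $\square$

*Proof* of Corollary 1. The antiunitary map $J(u_1,u_2)=(\overline{u_2},-\overline{u_1})$ satisfies $JH=-HJ$ and $J^2=-1$. Thus the spectrum of $H$ is symmetric about $0$, and its kernel has even dimension. (For the role of this symmetry in the formal theory, see [19].)

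By Theorem 1 with $M=1$, the eigenvalues in $[-r,r]$ are simple, so the kernel is trivial. Consecutive eigenvalues differ by an amount between $(\omega-\beta)/k$ and $(\omega+\beta)/k$. This applies in particular to $-E_1$ and $E_1$. Therefore

$$
\big|kE_l-(l-\tfrac12)\omega\big|\le(l-\tfrac12)\beta
$$

as long as $l(\omega+\beta)\le rk$, which proves the first assertion.

Now let $\Delta$ and $A$ have the stated form. After conjugation with a constant diagonal matrix, the coefficients on the line $(\varphi,b)$ are $\Delta=p\,(s+ib)$ and $n\cdot A=ab$. For $b>0$,

$$
\arg\Delta_\Gamma=\frac\pi2-\int_0^s\frac{b\,(1-2|x|^2a)}{|x|^2}\,ds'\in(0,\pi).
$$

So $\operatorname{Im}\Delta_\Gamma>0$, and similarly $\operatorname{Im}\Delta_\Gamma<0$ for $b<0$. The anticommutator of $\sigma_2$ with the transformed Andreev system is $-2\operatorname{Im}\Delta_\Gamma$. Hence $0$ is not an eigenvalue when $b\ne0$.

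For $b=0$, the function $e^{-K}(i,1)^{\mathsf T}$ lies in the kernel, and (3) gives

$$
\partial_b\varepsilon(\varphi,0)=\int_{\mathbb R}(p+a)(sn)\,e^{-2K}ds\Big/\int_{\mathbb R}e^{-2K}ds>0 .
$$

Thus $0$ is regular, its only orbit is the circle $b=0$, and the frequency is given by (1). $\square$

## 5 Proof of Theorem 2.

The argument is a version of Laughlin's flux insertion [14], carried out in momentum space. Let

$$
Y=U\tilde HU^{-1}-\tilde H=U[\tilde H,U^{-1}],\qquad G_t=\tilde H+tY\quad(0\le t\le1).
$$

By (10), $kY$ is uniformly bounded and has the symbol $\partial_bq$. In particular, $G_t$ is admissible. Fix $e'\in(e,1)$, and follow the eigenvalues of $G_0$ in $[-e',e']$ along the path as Lipschitz functions $\lambda_j(t)$. Since $\|\partial_bq\|_\infty\le\kappa$, the Feynman–Hellmann formula and (9) give

$$
|\lambda_j'(t)|\le(\kappa+o(1))/k. \tag{19}
$$

For large $k$, these functions therefore account for all eigenvalues of $G_t$ in $[-e,e]$.

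For $E\in[-e,e]$ outside the spectrum of $G_0$, let

$$
N=\#\{j:\lambda_j(0)<E\}-\#\{j:\lambda_j(1)<E\}
$$

be the net number of eigenvalues which cross $E$ upwards. Since $G_0$ and $G_1$ are unitarily equivalent, this integer does not depend on $E$.

Take $f\in C_c(-e,e)$ with $\int f=1$, and let $F'=f$. Averaging over $E$ with weight $f$, we get

$$
N=\sum_j\big(F(\lambda_j(1))-F(\lambda_j(0))\big)=\int_0^1\operatorname{tr}\big(f(G_t)\,Y\big)\,dt .
$$

By (9), Lemma 2 b), c) and Theorem 3, the right-hand side tends to

$$
\frac1{2\pi}\int_{\mathcal L}\operatorname{tr}\big(f(T(\varphi,b))\,\partial_bq\big)\,d\varphi\,db=\nu .
$$

Hence $N=\nu$ for all sufficiently large $k$.

Suppose that $\nu>0$, and consider a subinterval of $[-e,e]$ of length $\ell/k$. Choose $E$ in this interval, outside the spectrum of $G_0$ and within $k^{-2}$ of the right end-point. At least $\nu$ of the functions $\lambda_j$ start below $E$ and end above it. By (19) and $\ell>\kappa$, their initial values lie in the given interval. For $\nu<0$ we use the left end-point instead.

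This proves the assertion for $\tilde H$ and every $\ell>\kappa$, and Lemma 3 transfers it to $H$. $\square$
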